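\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\an}{{\mathcal O}}
\newcommand{\mer}{{\mathcal M}}
\newcommand{\Ii}{{\mathcal I}}
\newcommand{\Jj}{{\mathcal J}}
\newcommand{\Ff}{{\mathcal F}}
\newcommand{\Rr}{{\mathcal R}}
\newcommand{\Dd}{{\mathcal D}}
\newcommand{\gtm}{{\mathfrak m}}
\newcommand{\gtp}{{\mathfrak p}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{{\mathsf T}}

\begin{document}

\title[Hilbert's 17th problem on real analytic surfaces]{A short solution of Hilbert's 17th problem\\ on real analytic surfaces}
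\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fernando proved that a positive semidefinite analytic function $f$ on a global real analytic surface $X$ is a sum of $10$ squares of meromorphic functions, with poles only at zeros of $f$ and at non-normal points of $X$. We give a short proof, which glues local Gram matrices by convexity. It makes no distinction between coherent and non-coherent surfaces, and it yields $3$ squares.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

For a ring of real-valued functions, Hilbert's 17th problem has two halves. The \emph{qualitative} one is to decide whether every function $f\geq0$ becomes a sum of squares once denominators are allowed. The \emph{quantitative} one is to bound the number of squares. It is measured by the \emph{Pythagoras number} $p(R)$ of a ring $R$, the supremum of the minimal lengths of the sums of squares in $R$. For global real analytic surfaces with arbitrary singularities, both halves were solved by Fernando \cite{f}. This article gives a simpler proof of his theorem.

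\subsection{Analytic functions}
A set $X\subset\R^n$ is \emph{$C$-analytic} if it is the zero-set of an analytic function on $\R^n$. Its structure sheaf $\an_X$ is the quotient of $\an_{\R^n}$ by the ideal sheaf generated by all the global analytic functions that vanish on $X$. The set $X$ is \emph{coherent} if this ideal sheaf contains every germ that vanishes on $X$; Whitney's umbrella is not. We write $\an(X)$ for the ring of analytic functions on $X$, and $B(X)$ for the set of points $x\in X$ where $\an_{X,x}$ is not normal.

On a non-singular surface, the work of Bochnak and Risler \cite{br} and of Jaworski \cite{j} shows that every $f\geq0$ is a sum of $3$ squares in $\an(X)$. At singular points denominators are unavoidable in general (see the account in \cite[\S1.1]{f}). One therefore works in the ring $\mer(X)$ of meromorphic functions, which is the total ring of fractions of $\an(X)$.

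\subsection{Meromorphic functions}
As in \cite{f}, the starting point is the known solution for germs. It is the only result on sums of squares that we quote in the proof.

\begin{thm}[Local case \cite{abfr,ctop,b1}]\label{local}
Let $A:=\R\{x_1,\ldots,x_m\}/\gtp$ be a domain of dimension $2$ with field of fractions $L$. Let $f\in A$ be non-negative on the germ of real zeros of $\gtp$. Then
\begin{itemize}
\item[(i)] $f$ is a sum of $4$ squares in $L$;
\item[(ii)] in fact, $f$ is a sum of $3$ squares in $L$.
\end{itemize}
\end{thm}

If $L$ is formally real, $\gtp$ is the ideal of its real zeros by Risler's Nullstellensatz \cite{ri}, and (i) is contained in \cite[Thm.1.3]{abfr}. Otherwise (i) follows from the theorem of \cite{ctop} that every quadratic form of rank $5$ over $L$ is isotropic. Part (ii) then follows from \cite[Thm.0.2]{b1}, which gives $p(L)\leq3$ for the fraction field of any excellent Henselian local domain of dimension $2$ with residue field $\R$. This extends earlier work of Hu \cite{hu}.

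In the global setting, normal surfaces were treated in \cite{adr}, and with the bound $5$ in \cite{abfr}. The general result is the following.

\begin{thm}[{Fernando \cite[Thm.1.3]{f}}]\label{fer}
Let $X$ be a $C$-analytic surface and let $f\in\an(X)$ be positive semidefinite. Then $g^2f=f_1^2+\cdots+f_{10}^2$ for some $g,f_i\in\an(X)$ with $\{g=0\}\subset\{f=0\}\cup B(X)$. Moreover $p(\mer(X))\leq10$, and $p(\mer(X))\leq5$ if $X$ is coherent.
\end{thm}

The difficulty is that the preimage of a non-coherent surface in the normalization of its complexification contains curves of non-real points. On these curves $f$ and the auxiliary functions may vanish. In \cite{f} the real and non-real zeros, of dimensions $1$ and $0$, are removed in four successive reductions, at the cost of further squares.

Later, Benoist \cite{b2} proved that on a normal Stein surface with an anti-involution, an invariant holomorphic function that is non-negative at the real points is a sum of $3$ squares of invariant meromorphic functions. Applied to the normalization, this already gives the bound $p(\mer(X))\leq3$, which is optimal in general. His proof rests on a comparison theorem between \'etale and singular cohomology, and his statement does not locate the zeros of the denominator.

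\subsection{Main result}
We prove the following statement, which contains Theorem \ref{fer}.

\begin{thm}[Hilbert's 17th problem]\label{main}
Let $X\subset\R^n$ be a $C$-analytic set of dimension $\leq2$ and let $f\in\an(X)$ be positive semidefinite. Then there exist $g,f_1,f_2,f_3\in\an(X)$ such that $g$ is not a zero divisor,
$$
g^2f=f_1^2+f_2^2+f_3^2\qquad\text{and}\qquad\{g=0\}\subset\{f=0\}\cup B(X).
$$
In particular, $p(\mer(X))\leq3$.
\end{thm}

The proof loses no squares in passing from local to global: a local bound $r\geq3$ gives the global bound $r$. Thus the older bound in Theorem \ref{local}(i) already suffices for Theorem \ref{fer}.

The idea is to remove no zeros at all. On the normalization we choose a sufficiently general column $v$ of $r$ meromorphic functions, and we look for a symmetric matrix $G$ of holomorphic functions with
$$
v^\tr Gv=f\qquad\text{and}\qquad\operatorname{Re}G\ \text{positive definite}.
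$$
The entries of $\sqrt{G}\,v$ then solve the problem. The equation is linear in $G$ and the constraint is open and convex, so local solutions can be glued. The non-real points become the easy ones. Indeed, for $v=(1,\sqrt{-1})^\tr$ and $G=\diag(\lambda+c,\lambda)$ we have $v^\tr Gv=c$, whatever the complex number $c$ and however large $\lambda$ is.

We take from \cite{f} the general framework of working near the preimage of $X$ in the normalization and clearing denominators at the end, but we use none of its lemmas. Halving the divisor of $f$ is common to \cite{br,j,adr,f}. For Gram matrices of sums of squares see \cite{clr}. Gluing positivity certificates by partitions of unity and approximation is in the spirit of \cite{aab,s}, and the exhaustion in Proposition \ref{convex} imitates Whitney's \cite{w}. Lemma \ref{weak} is an instance of the classical weak approximation on quadrics, and Lemma \ref{gen} is a standard kind of general position argument.

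\subsection{Real Nullstellensatz}
In \cite[Cor.1.4]{f} a real Nullstellensatz for $C$-analytic surfaces is deduced from Theorem \ref{fer} and \cite{abf}. That deduction applies unchanged to Theorem \ref{main}.

\subsection*{Structure of the article}
Section \ref{s2} fixes the setting and proves two general tools, a convex version of Cartan's Theorem B and a lemma on valued fields. Theorem \ref{main} is proved in Section \ref{s3}.

\section{Preliminaries}\label{s2}

We use the basic theory of coherent sheaves and Stein spaces as in \cite{gr1,gr2}. Tuples are columns, and $a\cdot b:=\sum_ia_ib_i$, without conjugation.

\subsection{Complexification and normalization}\label{setting}
Fix a $C$-analytic set $X\subset\R^n$ of dimension $\leq2$, and let $\sigma$ be the conjugation of $\C^n$. By \cite{c,wb}, $X$ has a \emph{complexification}. This is a reduced $\sigma$-stable analytic subset $Y$ of a neighborhood of $\R^n$ in $\C^n$, of dimension $\leq2$, such that $Y\cap\R^n=X$ and $\an_{Y,x}=\an_{X,x}\otimes\C$ for $x\in X$. Moreover, $X$ has a basis of $\sigma$-stable Stein neighborhoods in $Y$, so we take $Y$ to be Stein.

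Let $\pi:Z\to Y$ be the normalization. It is finite, it is an isomorphism near each point of $X\setminus B(X)$, and it identifies the meromorphic functions on $Y$ and on $Z$. The space $Z$ is Stein and has isolated singularities. The involution $\sigma$ lifts to $Z$ \cite[Prop.IV.3.10]{gmt}, and we denote the lift by the same letter. Put
$$
K:=\pi^{-1}(X).
$$
To \emph{shrink $Z$} means to replace $Y$ by a smaller $\sigma$-stable Stein neighborhood of $X$, and $Z$ by its preimage. As $\pi$ is proper, this puts $Z$ inside any given neighborhood of $K$.

For a meromorphic function $h$ put $h^\sigma:=\overline{h\circ\sigma}$, and call $h$ \emph{invariant} if $h^\sigma=h$. We use the same terms for tuples, matrices and sheaves of such functions. The elements of $\an(X)$ are the germs along $X$ of the invariant holomorphic functions.

\subsection{Real and non-real points}\label{points}
A point of $Z$ is \emph{real} if it belongs to the fixed set $Z^\sigma\subset K$. At a real point, an invariant principal ideal $(t)$ has an invariant generator, namely $t+t^\sigma$ or $\sqrt{-1}(t-t^\sigma)$.

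Since $\pi$ is injective over the regular points of $Y$, the non-real points of $K$ lie in $\pi^{-1}(X\cap\Sing Y)$, a real analytic set of dimension $\leq1$. Stratifying, we see that \emph{$Z^\sigma$ is a countable union of real manifolds of dimension $\leq2$, and $K\setminus Z^\sigma$ is a countable union of real manifolds of dimension $\leq1$}.

\subsection{Interpolation}\label{interp}
Let $\Ff$ be a coherent sheaf on $Y$ or $Z$, and let $E$ be a closed discrete set with ideal sheaf $\gtm_E$. By Theorem B we have $H^1(\gtm_E\Ff)=0$. Hence $\Ff$ has a global section $h$ with arbitrarily prescribed classes in $\Ff_y/\gtm_y\Ff_y$ for $y\in E$. If $\Ff$, $E$ and these classes are invariant, then $\frac12(h+h^\sigma)$ is an invariant section with the same classes.

\subsection{Linear equations with a convex constraint}
The next result does all the gluing.

\begin{prop}[Convex Theorem B]\label{convex}
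Let $h$ be an $N$-tuple of meromorphic functions on $Z$, let $F\in\an(Z)$, and let $P\subset\C^N$ be open and convex. Suppose that for each $y\in K$ the equation $h\cdot G=F$ has a solution $G\in\an_{Z,y}^N$ with $G(y)\in P$. Then, after shrinking $Z$, it has a solution $G\in\an(Z)^N$ with $G(K)\subset P$.
\end{prop}

\begin{proof}
Shrink $Z$ so that the equation is solvable near every point. Call a global solution \emph{good} on a set if it maps that set into $P$. A combination of solutions whose coefficients are holomorphic functions with sum $1$ is again a solution. For $m\geq1$ consider the compact set $K_m:=K\cap\{\|\pi\|\leq m\}$.

\smallskip
\noindent{\sc Step 1.} \emph{For each $m$ there is a solution $S_m$ that is good on $K_m$.}

The sheaf $\Rr\subset\an_Z^N$ of relations among the entries of $h$ is coherent. As $H^1(Z,\Rr)=0$, there is a global solution. Given $x\in X$, we add to it a section of $\Rr$ provided by \S\ref{interp}, and obtain a solution that agrees in value with the given local ones at the finitely many points of $\pi^{-1}(x)$. It is good on $\pi^{-1}(x)$, hence over a neighborhood of $x$ in $X$.

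Cover $\pi(K_m)$ by finitely many such neighborhoods, with solutions $G_1,\ldots,G_l$, and take a subordinate continuous partition of unity $\rho_1,\ldots,\rho_l$. By convexity, $\sum_j(\rho_j\circ\pi)G_j$ maps $K_m$ onto a compact subset of $P$. Approximate $\rho_2,\ldots,\rho_l$ uniformly on $\pi(K_m)\subset\R^n$ by polynomials $p_2,\ldots,p_l$, and put $p_1:=1-p_2-\cdots-p_l$. If the approximation is close enough, $S_m:=\sum_j(p_j\circ\pi)G_j$ is good on $K_m$.

\smallskip
\noindent{\sc Step 2.} \emph{Passage to the limit.}

Choose an increasing sequence of compact sets $L_m\subset Z$ with $K_m\subset L_m\subset\{\|\pi\|\leq m\}$, such that every compact subset of $Z$ lies in some $L_m$. We construct solutions $H_m$ that are good on $K_{m+1}$, starting from $H_1:=S_2$.

Given $H_m$, choose $0<\delta_m\leq\delta_{m-1}$, with $\delta_0:=1$, so that the $\delta_m$-neighborhood of $H_m(K_m)$ lies in $P$. Write $\pi=(\pi_1,\ldots,\pi_n)$ and consider the holomorphic functions
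$$
\theta_k:=1-\exp\bigg(-\Big(\frac{\pi_1^2+\cdots+\pi_n^2}{(m+\frac12)^2}\Big)^k\bigg).
$$
They take values in $[0,1]$ on $K$. As $k\to\infty$, they tend uniformly to $0$ on $L_m$ and to $1$ on $K\setminus K_{m+1}$. Put
$$
H_{m+1}:=(1-\theta_k)H_m+\theta_kS_{m+2}.
$$
This solution is good on $K_{m+1}$ by convexity. For large $k$ it is also good on $K_{m+2}\setminus K_{m+1}$, where it is close to $S_{m+2}$, and it satisfies $\|H_{m+1}-H_m\|\leq2^{-m-1}\delta_m$ on $L_m$. Fix such a $k$.

The $H_m$ converge uniformly on compact sets to a solution $G$. On $K_m$ we have $\|G-H_m\|<\delta_m$, so $G$ is good on every $K_m$.
\end{proof}

\subsection{Weak approximation}
For a discrete valuation $\nu$, always with value group $\mathbb Z$, and a tuple $a$, write $\nu(a):=\min_i\nu(a_i)$.

\begin{lem}\label{weak}
Let $L\supset\R$ be a field with finitely many discrete valuations $\nu$, trivial on $\R$, each of whose residue fields is formally real or contains $\sqrt{-1}$. Let $F\in L\setminus\{0\}$ be a sum of $r\geq2$ squares. Then $F=a\cdot a$ for some $a\in L^r$ with $\nu(a)=\lfloor\nu(F)/2\rfloor$ for all these $\nu$.
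\end{lem}

\begin{proof}
Write $F=c\cdot c$ with $c\in L^r$. We first find, over each completion $L_\nu$, a tuple $b_\nu$ with $b_\nu\cdot b_\nu=F$ and $\nu(b_\nu)=\lfloor\nu(F)/2\rfloor$. If the residue field is formally real, the leading terms in $c\cdot c$ cannot cancel, so $b_\nu:=c$ works. Otherwise $\sqrt{-1}\in L_\nu$ by Hensel's lemma. We then pick $s$ with $\nu(s)=\lfloor\nu(F)/2\rfloor$ and take
$$
b_\nu:=\Big(\tfrac12\big(\tfrac Fs+s\big),\ \tfrac{\sqrt{-1}}2\big(\tfrac Fs-s\big),\ 0,\ldots,0\Big).
$$
We have $(c-b_\nu)\cdot(c-b_\nu)+(c+b_\nu)\cdot(c+b_\nu)=4F\neq0$. Changing the sign of $b_\nu$ if necessary, we may assume that $w_\nu:=c-b_\nu$ satisfies $w_\nu\cdot w_\nu\neq0$. For $w\cdot w\neq0$, the reflected vector
$$
R(w):=c-2\,\frac{c\cdot w}{w\cdot w}\,w
$$
depends continuously on $w$ and satisfies $R(w)\cdot R(w)=F$. Moreover $R(w_\nu)=b_\nu$. By the approximation theorem for valuations, some $w\in L^r$ is as close as we wish to all the $w_\nu$. Take $a:=R(w)$.
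\end{proof}

\section{Proof of Theorem \ref{main}}\label{s3}

Fix $r\geq3$ such that the conclusion of Theorem \ref{local} holds with $r$ squares. Until \S\ref{end}, $F$ is an invariant holomorphic function on $Z$ that is non-negative on $Z^\sigma$ and does not vanish identically on any connected component of $Z$.

\subsection{Halving the divisor}\label{half}
Let $\Sigma$ be the set of zeros of $F$ at which $Z$ or the reduced set $\{F=0\}$ is singular. It is closed, discrete and invariant, and $Z$ has dimension $2$ at its points. Put $D:=\Sigma\cap K$.

Near a zero $z\notin\Sigma$ of $F$ we can write $F=ut^m$, where $u$ is a unit and $t$ is a local coordinate vanishing at $z$. Put $\Jj_z:=(t^{\lfloor m/2\rfloor})$, and put $\Jj_z:=\an_{Z,z}$ if $F(z)\neq0$. This defines an invariant, locally principal ideal sheaf $\Jj$ on $Z\setminus\Sigma$. If $s$ generates $\Jj_z$, then $F/s^2$ is holomorphic at $z$. Moreover,
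\begin{equation}\label{pos}
(F/s^2)(z)>0\quad\text{if $z$ is real and $s$ is an invariant generator of $\Jj_z$.}
\end{equation}
This is clear if $F(z)\neq0$. Otherwise choose $t$ invariant. It is then a coordinate on the real manifold $Z^\sigma$ near $z$, so $F\geq0$ forces $m$ to be even and $u(z)$ to be positive.

We extend $\Jj$ across $D$ by means of local representations of $F$.

\begin{lem}\label{special}
For each $y\in D$ there is an $r$-tuple $a$ of meromorphic functions near $y$, invariant if $y$ is real, such that $a\cdot a=F$ and the entries of $a$ generate $\Jj_z$ for all $z\in K\setminus\{y\}$ close to $y$.
\end{lem}

\begin{proof}
Let $A$ be the ring of invariant germs in $\an_{Z,y}$ if $y$ is real, and let $A:=\an_{Z,y}$ otherwise. It is a normal analytic local domain of dimension $2$. Then $F$ is a sum of $r$ squares in its field of fractions $L$. This follows from Theorem \ref{local} if $y$ is real, and from $\sqrt{-1}\in L$ otherwise.

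The germ of $\pi^{-1}(\Sing Y)$ at $y$ has finitely many branches $\Gamma$ of dimension $1$. As $\an_{Z,y}$ equals $A$ or its unramified extension $A[\sqrt{-1}]$, the order along $\Gamma$ restricts to the valuation of $L$ attached to a prime of $A$ of height one. Its residue field is the fraction field of an analytic domain of dimension $1$, so it is isomorphic to that of $\R\{t\}$ or of $\C\{t\}$. Lemma \ref{weak} thus gives $a\in L^r$ with
$$
a\cdot a=F\qquad\text{and}\qquad\ord_\Gamma(a)=\lfloor\ord_\Gamma(F)/2\rfloor\quad\text{for all }\Gamma.
$$

Let $\Delta$ be the curve formed by the branches $\Gamma$ and by the zeros and poles of $F$ and of the non-zero $a_i$. Let $z\in K\setminus\{y\}$ be close to $y$. Then $Z$ is smooth at $z$, and so is $\Delta$ if $z\in\Delta$. Let $t$ be a reduced equation of $\Delta$ at $z$, with $t:=1$ if $z\notin\Delta$. Each non-zero $a_i$ is a unit times an integer power of $t$, so the $a_i$ generate $t^e\an_{Z,z}$ for some $e\in\mathbb Z$. We check that this is $\Jj_z$.

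If $z$ is not real, it lies on some $\Gamma$ by \S\ref{points}. Then $e=\ord_\Gamma(a)=\lfloor\ord_\Gamma(F)/2\rfloor$, as wanted. If $z$ is real, then so is $y$, and we may take $t$ invariant. The functions $a_i/t^e$ have real values at $z$, not all zero. Hence $F/t^{2e}=\sum_i(a_i/t^e)^2$ is a unit at $z$, and again $\Jj_z=(t^e)$.
\end{proof}

Choose such a tuple $a^y$ for each $y\in D$, with $a^{\sigma(y)}=(a^y)^\sigma$. Choose also a locally finite family of open neighborhoods $V_y$ with disjoint compact closures and $V_{\sigma(y)}=\sigma(V_y)$. We take them so small that $\overline{V_y}\cap\Sigma=\{y\}$ and the conclusion of Lemma \ref{special} holds on a neighborhood of $\overline{V_y}$.

The points of the boundaries $\partial V_y$ at which $a^y$ does not generate $\Jj$ form a closed set that misses $K$. We shrink $Z$ to remove this set and $\Sigma\setminus D$. The sheaves generated by the $a^y$ on the $V_y$ then glue with $\Jj$ outside $\bigcup_yV_y$. The result is an invariant coherent subsheaf $\Ii\subset\mer_Z$ such that
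\begin{equation}\label{ideal}
\Ii_y=a^y_1\an_{Z,y}+\cdots+a^y_r\an_{Z,y}\quad(y\in D),\qquad\Ii_z=\Jj_z\quad(z\in K\setminus D).
\end{equation}

\subsection{Choosing generators}
For $z\in K\setminus D$, the fiber $\Ii_z/\gtm_z\Ii_z$ is a complex line. Let $W_z$ be this whole line if $z$ is not real, and the real line of its invariant elements if $z$ is real.

\begin{lem}\label{gen}
There is an invariant tuple $v\in H^0(Z,\Ii)^r$ such that
\begin{itemize}
\item[(i)] $v_i-a_i^y\in\gtm_y\Ii_y$ for all $y\in D$ and all $i$;
\item[(ii)] the classes of $v_1,\ldots,v_r$ span $W_z$ over $\R$ for all $z\in K\setminus D$.
\end{itemize}
\end{lem}

\begin{proof}
The invariant tuples satisfying (i) form a closed real affine subspace $E$ of the Fr\'echet space $H^0(Z,\Ii)^r$, and $E\neq\varnothing$ by \S\ref{interp}.

By \S\ref{points}, we can cover $K\setminus D$ by countably many compact sets $T$, each contained in a manifold $M\subset K\setminus D$ of one of two kinds. Either $M$ consists of real points and $\dim M\leq2$, or it consists of non-real points and $\dim M\leq1$. We may also assume that $\Ii$ has a generator $s$ near $M$, invariant in the first case. Division by $s$ identifies each $W_z$, $z\in M$, with $W:=\R$ in the first case and with $W:=\C$ in the second. The tuples of $E$ that satisfy (ii) on $T$ form an open set. By Baire's theorem, it suffices to show that this set is dense.

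By \S\ref{interp} and compactness, there are invariant sections $e_1,\ldots,e_l$ of $\gtm_D\Ii$ whose classes span $W_z$ over $\R$ for all $z\in T$. Replacing $M$ by a neighborhood of $T$ in $M$, we assume this for all $z\in M$. Let $v\in E$. Then $v+\Lambda e\in E$ for every real $r\times l$ matrix $\Lambda$, and
$$
M\times\R^{r\times l}\to W^r,\qquad(z,\Lambda)\mapsto\frac{v+\Lambda e}{s}(z)
$$
is a submersion. The tuples in $W^r$ that do not span $W$ over $\R$ form the origin, of codimension $r\geq3$, if $W=\R$. If $W=\C$, they form the real $2\times r$ matrices of rank $\leq1$, a union of two manifolds of codimension $\geq r-1\geq2$. In both cases the codimension exceeds $\dim M$. Their preimage is therefore a finite union of manifolds of dimension $<rl$, and its projection to $\R^{r\times l}$ has measure zero. So $v+\Lambda e$ satisfies (ii) on $T$ for arbitrarily small $\Lambda$.
\end{proof}

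\subsection{Finding a Gram matrix}
Fix $v$ as in Lemma \ref{gen}. Let $P$ be the open convex set of complex symmetric $r\times r$ matrices whose real part is positive definite.

\begin{lem}\label{gram}
For each $z\in K$ there is a symmetric matrix $G$ over $\an_{Z,z}$ with $v^\tr Gv=F$ and $G(z)\in P$.
\end{lem}

\begin{proof}
Suppose first that $z\in D$. By \eqref{ideal} and Lemma \ref{gen}(i), $v=Ca^z$ for a matrix $C$ over $\an_{Z,z}$ with $C(z)=\Id$. Take $G:=(C^{-1})^\tr C^{-1}$.

Now let $z\notin D$, and let $s$ be a generator of $\Ii_z=\Jj_z$, invariant if $z$ is real. Then $w:=v/s$ and $\phi:=F/s^2$ are holomorphic at $z$, and the equation reads $w^\tr Gw=\phi$. It suffices to find a constant matrix $G_0\in P$ with $w(z)^\tr G_0w(z)=\phi(z)$. Indeed, some $w_k$ is a unit by Lemma \ref{gen}(ii). We then obtain $G$ by adding to the $k$-th diagonal entry of $G_0$ the germ $(\phi-w^\tr G_0w)/w_k^2$, which vanishes at $z$.

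If $z$ is real, then $w(z)\in\R^r\setminus\{0\}$, and $\phi(z)>0$ by \eqref{pos}. Take $G_0:=\phi(z)\|w(z)\|^{-2}\Id$.

If $z$ is not real, the entries of $w(z)$ span $\C$ over $\R$. So $Qw(z)=(1,\sqrt{-1},0,\ldots,0)^\tr$ for some $Q\in{\rm GL}_r(\R)$. Take
$$
G_0:=Q^\tr\diag\big(\lambda+\phi(z),\lambda,\ldots,\lambda\big)\,Q\qquad\text{with }\lambda>|\phi(z)|.\qedhere
$$
\end{proof}

\begin{thm}\label{upstairs}
After shrinking $Z$, there is an invariant $r$-tuple $b$ of meromorphic functions on $Z$ with $b\cdot b=F$ that is holomorphic at each point of $K\setminus\{F=0\}$.
\end{thm}

\begin{proof}
The equation $v^\tr Gv=F$ is linear in the entries of the symmetric matrix $G$. By Lemma \ref{gram} and Proposition \ref{convex}, after shrinking $Z$ it has a holomorphic solution with $G(K)\subset P$. As $v$, $F$, $K$ and $P$ are invariant, $\frac12(G+G^\sigma)$ is another one, so we may assume that $G$ is invariant. Shrinking again, we have $G(Z)\subset P$.

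If $S\in P$ and $\xi\in\C^r\setminus\{0\}$, then $\operatorname{Re}(\bar\xi^\tr S\xi)=\bar\xi^\tr(\operatorname{Re}S)\xi>0$. Hence the eigenvalues of $S$ have positive real part. The principal square root $S\mapsto\sqrt S$ is therefore holomorphic on $P$, and it commutes with transposition and conjugation. Thus $b:=\sqrt G\,v$ is an invariant tuple of sections of $\Ii$, and $b\cdot b=v^\tr Gv=F$. Finally, $\Ii_z=\an_{Z,z}$ for $z\in K\setminus\{F=0\}$, by \eqref{ideal}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{end}
Shrink $Y$ so that $f$ extends to an invariant holomorphic function on $Y$. Let $F$ be equal to $1$ on the connected components of $Z$ where $f\circ\pi$ vanishes identically, and to $f\circ\pi$ on the others. Apply Theorem \ref{upstairs}, and then replace $b$ by $0$ on the components of the first kind. By \S\ref{setting}, we obtain invariant meromorphic functions $b_1,\ldots,b_r$ on $Y$ with
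$$
f=b_1^2+\cdots+b_r^2.
$$
They are holomorphic at every point of $X$ outside $\{f=0\}\cup B(X)$.

It remains to clear denominators. The germs $d$ such that all the $db_i$ are holomorphic form an invariant coherent ideal $\Dd\subset\an_Y$. Its zero-set $\Pi$ is nowhere dense in $Y$, and $\Pi\cap X\subset\{f=0\}\cup B(X)$. By \S\ref{interp}, there are countably many invariant sections $d_1,d_2,\ldots$ of $\Dd$ with no common zero outside $\Pi$. There is also an invariant section $d_0$ equal to $1$ on a closed discrete set $E\subset Y\setminus\Pi$ that meets every irreducible component of $Y$. Choose constants $c_j>0$ so that
$$
g:=\sum_{j\geq0}c_jd_j^2
$$
converges in the Fr\'echet space $H^0(Y,\Dd)$. Then $g$ is invariant and positive on $X\setminus\Pi$. For all but countably many values of $c_0$, it has no zero on $E$, and so it is not a zero divisor in any stalk. The functions $f_i:=gb_i$ are analytic on $X$, and
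$$
g^2f=f_1^2+\cdots+f_r^2,\qquad\{g=0\}\cap X\subset\{f=0\}\cup B(X).
$$

Finally, a sum of squares in $\mer(X)$ can be written $f/d^2$, where $d\in\an(X)$ is not a zero divisor and $f$ is a sum of squares in $\an(X)$. By the above, it equals $\sum_{i=1}^r(f_i/(gd))^2$. Hence $p(\mer(X))\leq r$. By Theorem \ref{local}(ii) we may take $r=3$.
\qed

\begin{remark}
Theorem \ref{main} also holds for abstract reduced $C$-analytic spaces of dimension $\leq2$. The embedding in $\R^n$ was needed only in Proposition \ref{convex}. There it supplies finitely many invariant holomorphic functions on the Stein complexification $Y$ that map $X$ properly and injectively into $\R^n$. In general there is a proper injective holomorphic map $\varphi:Y\to\C^N$ by \cite{n}, and the components of $\varphi+\varphi^\sigma$ and $\sqrt{-1}(\varphi-\varphi^\sigma)$ serve the same purpose.
\end{remark}

\begin{thebibliography}{ABFR}

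\bibitem[AAB]{aab} F. Acquistapace, C. Andradas, F. Broglia: The strict Positivstellensatz for global analytic functions and the moment problem for semianalytic sets. \emph{Math. Ann.} {\bf316} (2000), 609--616.

\bibitem[ABF]{abf} F. Acquistapace, F. Broglia, J.F. Fernando: On the Nullstellens\"atze for Stein spaces and $C$-analytic sets. \emph{Trans. Amer. Math. Soc.} {\bf368} (2016), 3899--3929.

\bibitem[ABFR]{abfr} F. Acquistapace, F. Broglia, J.F. Fernando, J.M. Ruiz: On the Pythagoras numbers of real analytic surfaces. \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) {\bf38} (2005), 751--772.

\bibitem[ADR]{adr} C. Andradas, A. D\'iaz-Cano, J.M. Ruiz: The Artin--Lang property for normal real analytic surfaces. \emph{J. Reine Angew. Math.} {\bf556} (2003), 99--111.

\bibitem[B1]{b1} O. Benoist: Sums of squares in function fields over Henselian local fields. \emph{Math. Ann.} {\bf376} (2020), 683--692.

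\bibitem[B2]{b2} O. Benoist: On the field of meromorphic functions on a Stein surface. arXiv:2410.16809.

\bibitem[BR]{br} J. Bochnak, J.-J. Risler: Le th\'eor\`eme des z\'eros pour les vari\'et\'es analytiques r\'eelles de dimension $2$. \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) {\bf8} (1975), 353--363.

\bibitem[C]{c} H. Cartan: Vari\'et\'es analytiques r\'eelles et vari\'et\'es analytiques complexes. \emph{Bull. Soc. Math. France} {\bf85} (1957), 77--99.

\bibitem[CLR]{clr} M.D. Choi, T.Y. Lam, B. Reznick: Sums of squares of real polynomials. \emph{Proc. Sympos. Pure Math.} {\bf58.2} (1995), 103--126.

\bibitem[CTOP]{ctop} J.-L. Colliot-Th\'el\`ene, M. Ojanguren, R. Parimala: Quadratic forms over fraction fields of two-dimensional Henselian rings and Brauer groups of related schemes. In: \emph{Algebra, arithmetic and geometry (Mumbai, 2000)}, Tata Inst. Fund. Res. Stud. Math. {\bf16} (2002), 185--217.

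\bibitem[F]{f} J.F. Fernando: Positive semidefinite analytic functions on real analytic surfaces. arXiv:2401.12565.

\bibitem[GR1]{gr1} H. Grauert, R. Remmert: \emph{Theory of Stein spaces}. Springer, 1979.

\bibitem[GR2]{gr2} H. Grauert, R. Remmert: \emph{Coherent analytic sheaves}. Springer, 1984.

\bibitem[GMT]{gmt} F. Guaraldo, P. Macr\`i, A. Tancredi: \emph{Topics on real analytic spaces}. Vieweg, 1986.

\bibitem[H]{hu} Y. Hu: The Pythagoras number and the $u$-invariant of Laurent series fields in several variables. \emph{J. Algebra} {\bf426} (2015), 243--258.

\bibitem[J]{j} P. Jaworski: Positive definite analytic functions and vector bundles. \emph{Bull. Acad. Polon. Sci. S\'er. Sci. Math.} {\bf30} (1982), 501--506.

\bibitem[N]{n} R. Narasimhan: Imbedding of holomorphically complete complex spaces. \emph{Amer. J. Math.} {\bf82} (1960), 917--934.

\bibitem[R]{ri} J.-J. Risler: Le th\'eor\`eme des z\'eros en g\'eom\'etries alg\'ebrique et analytique r\'eelles. \emph{Bull. Soc. Math. France} {\bf104} (1976), 113--127.

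\bibitem[S]{s} C. Scheiderer: Sums of squares on real algebraic surfaces. \emph{Manuscripta Math.} {\bf119} (2006), 395--410.

\bibitem[W]{w} H. Whitney: Analytic extensions of differentiable functions defined in closed sets. \emph{Trans. Amer. Math. Soc.} {\bf36} (1934), 63--89.

\bibitem[WB]{wb} H. Whitney, F. Bruhat: Quelques propri\'et\'es fondamentales des ensembles analytiques-r\'eels. \emph{Comment. Math. Helv.} {\bf33} (1959), 132--160.

\end{thebibliography}

\end{document}
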